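\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\dgon}{\mathrm{dgon}}
\newcommand{\ggon}{\mathrm{ggon}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\numberwithin{equation}{subsection}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title{Divisorial and geometric gonality of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric graph has a divisorial gonality, defined by chip-firing, and a geometric gonality, defined by harmonic morphisms to trees. We show that the second is not bounded by any function of the first, and that it can be almost as large as the genus allows. In every sufficiently large genus $g$ there is a metric graph of divisorial gonality $3$ and geometric gonality at least $g^{0.79}$, and one of divisorial gonality at most $168$ and geometric gonality at least $cg/(\log g)^2$. The same lower bounds hold for the gonality of every algebraic curve that has one of these graphs as a skeleton, whatever the genera of the components of its reduction. The proofs rest on a formula for the geometric gonality in terms of the slopes of a single piecewise linear function.
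\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth proper curve over an algebraically closed non-archimedean field, and let the metric graph $\Gamma$ be a skeleton of $X$. The gonality of $X$ has two counterparts on $\Gamma$. The {\em divisorial gonality} $\dgon(\Gamma)$ is the least degree of a divisor of positive rank. The {\em geometric gonality} $\ggon(\Gamma)$ is the least degree of a finite harmonic morphism to a tree from a graph obtained by attaching trees to $\Gamma$. Baker's specialization lemma \cite{Ba08} bounds $\gon(X)$ from below by $\dgon(\Gamma)$, and the work of Amini, Baker, Brugall\'e and Rabinoff \cite{ABBR1,ABBR2} refines this to
$$\dgon(\Gamma)\leq \ggon(\Gamma)\leq \gon(X).$$
The second inequality is the best one that depends on $\Gamma$ alone. Indeed, if the residue characteristic is zero and the value group is $\R$, then every finite harmonic morphism to a tree lifts to a map of curves, once suitable genera are assigned to the vertices of the source \cite[\S3]{ABBR2}. Thus the first inequality measures how much of the information in $\Gamma$ is lost in the specialization lemma.

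The two gonalities agree for hyperelliptic graphs \cite{BN09,Ch13}, and for $3$-edge-connected graphs of divisorial gonality three; see \cite{ADMYY} for finite simple graphs and \cite{MeZh} for metric graphs. An example due to Luo \cite[\S5]{ABBR2} shows that they can differ. In the other direction, a metric graph of genus $g$ always satisfies $\ggon(\Gamma)\leq\lceil g/2\rceil+1$; see \cite{CD18,DV21}. This leaves the question whether the geometric gonality is bounded by a function of the divisorial gonality, which to our knowledge has remained open. The standard lower bounds, by treewidth \cite{DG20} and by the spectral gap \cite{AK16}, cannot decide it, because they already hold for the divisorial gonality. In this paper we show that the answer is negative, and that bounded divisorial gonality improves the general bound $\lceil g/2\rceil+1$ by at most a logarithmic factor.

\medskip

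In Section \ref{sec:formula} we express $\ggon(\Gamma)$ as the minimal degree of a certain divisor attached to a piecewise linear function on $\Gamma$ (Theorem \ref{thm:formula}). This divisor is a variant of the divisor of poles which takes into account the connected components of the superlevel sets. In Section \ref{sec:trees} we glue copies of a fixed graph along a binary tree, and we reduce lower bounds on the geometric gonality to an inequality between slopes inside one copy. The main results are proved in Section \ref{sec:main}. Theorem \ref{thm:circles} says that, for every $d\geq 3$, there are metric graphs of genus $g$ with
$$\dgon(\Gamma)\leq d,\qquad \ggon(\Gamma)\geq g^{\alpha_d-o(1)},\qquad \alpha_d=1+\tfrac12\log_2\Big(1-\frac1{(d-1)^2}\Big).$$
For instance, $\alpha_3=0.792\ldots$ and $\alpha_4=0.915\ldots$. So boundedness fails as soon as we leave the hyperelliptic case. Theorem \ref{thm:linear} gives graphs of every genus $g\geq 3$ with
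$$\dgon(\Gamma)\leq 168,\qquad \ggon(\Gamma)\geq c\,\frac{g}{(\log g)^2},$$
where $c>0$ is an absolute constant. The power of $g$ in this bound is optimal. We do not know whether the logarithmic factor can be removed. The consequences for algebraic curves are collected in Corollary \ref{cor:curves}.

Two related invariants should not be confused with ours. The tree gonality of \cite{CD18,DV21} imposes in addition a local Riemann--Hurwitz inequality, which corresponds to curves whose reduction has only rational components. It is at least $\ggon(\Gamma)$, so our lower bounds apply to it. For such curves in residue characteristic zero, however, a large gap is classical: a star with a loop at each end is a hyperelliptic graph, while a rational curve with elliptic tails is Brill--Noether general \cite{EH86}. That gap comes from the genus of the central component, and the graph in question has geometric gonality two. The stable gonality of Cornelissen, Kato and Kool \cite{CKK} allows the edge lengths to be changed, and our results say nothing about it.

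\subsection{Notation}
\sss Metric graphs are compact and connected, and have at least one edge. The genus of a metric graph is its first Betti number. For a real number $t$ we write $t_+=\max\{t,0\}$.

\sss A {\em rational function} on a metric graph $\Gamma$ is a continuous piecewise linear function $f:\Gamma\to\R$ with finitely many pieces and integer slopes. If $e$ is a tangent direction at a point $x$, then $\partial_ef$ denotes the outgoing slope of $f$ along $e$. The coefficient of $\dv(f)$ at $x$ is $-\sum_e\partial_ef$. Two divisors are equivalent, written $D\sim D'$, if $D-D'=\dv(f)$ for some $f$. By the Riemann--Roch theorem \cite{GK08,MZ08}, a divisor whose degree is at least the genus is equivalent to an effective divisor.

\section{Maps to trees and rational functions}\label{sec:formula}
\subsection{The two gonalities}
\sss A divisor $D$ on $\Gamma$ has {\em positive rank} if $D-(x)$ is equivalent to an effective divisor for every $x\in\Gamma$. The divisorial gonality $\dgon(\Gamma)$ is the least degree of such a divisor.

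\sss Let $\varphi:\Gamma'\to T$ be a continuous piecewise linear map of metric graphs that stretches each piece by a positive integer factor. We call $\varphi$ a {\em finite harmonic morphism} if the following holds at every point $x$ of $\Gamma'$: the sum of the stretching factors of the directions at $x$ that lie over a direction $w$ at $\varphi(x)$ is the same for all $w$. This sum is the local degree $\deg_x\varphi$. The sum of the local degrees over a fiber does not depend on the fiber, and is the degree of $\varphi$.

A {\em modification} of $\Gamma$ is a metric graph obtained by attaching finitely many metric trees to $\Gamma$, each at one point. The geometric gonality $\ggon(\Gamma)$ is the least degree of a finite harmonic morphism from a modification of $\Gamma$ to a metric tree.

\subsection{A formula for the geometric gonality}
\sss \label{sss:P} We say that a rational function $f$ on $\Gamma$ is {\em nowhere flat} if none of its slopes is zero. Let $f$ be such a function, and let $x$ be a point of $\Gamma$. We set
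$$\inn_f(x)=\sum_{\partial_ef<0}|\partial_ef|,$$
where $e$ runs through the directions at $x$. Every direction $e$ with $\partial_ef>0$ enters a connected component $W$ of the open set $\{f>f(x)\}$. We set
$$\out_f(x)=\max_W\ \sum_{e\text{ enters }W}\partial_ef,$$
with $\out_f(x)=0$ if $x$ is a local maximum. Finally, we put
$$m_f(x)=\max\{\inn_f(x),\out_f(x)\},\qquad P_f(x)=m_f(x)-\inn_f(x).$$
Note that $m_f(x)\geq|\partial_ef|\geq 1$ for every direction $e$ at $x$. The number $P_f(x)$ vanishes at each point of valency two where $f$ is linear, so that $P_f$ is an effective divisor. If the maximum over $W$ were replaced by a sum, then $P_f$ would be the divisor of poles of $f$.

\medskip
In the next proof we map $\Gamma$ to the merge tree of $f$, and we make this map harmonic by attaching copies of branches of the target. The second step is a standard device; compare \cite{ABBR2,CKK}.

\begin{prop}\label{prop:morphism}
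Let $f$ be a nowhere flat rational function on $\Gamma$. There is a finite harmonic morphism of degree $\deg P_f$ from a modification of $\Gamma$ to a tree. Moreover, for all points $x$ and $v$ of $\Gamma$:
\begin{enumerate}
\item \label{it:deg} $m_f(x)\leq\deg P_f$;
\item \label{it:above} if $f(x)<f(v)$, then $m_f(x)\leq\deg P_f-P_f(v)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a vertex set of $\Gamma$ such that $f$ is linear on the edges, and let $t_0<\cdots<t_r$ be the values of $f$ at the vertices. The set $\{t_i<f<t_{i+1}\}$ is a disjoint union of open segments on which $f$ is monotone. Hence every component of $\{f>t_i\}$ contains exactly one component of $\{f\geq t_{i+1}\}$.

We define a metric graph $T_0$ as follows. It has one vertex for each component of each set $\{f\geq t_i\}$. For each component $W$ of $\{f>t_i\}$ it has one edge of length $t_{i+1}-t_i$, which joins the component of $\{f\geq t_i\}$ containing $W$ to the component of $\{f\geq t_{i+1}\}$ contained in $W$. This is a tree, with root $\{f\geq t_0\}=\Gamma$. The function $f$ factors through a natural map $\varphi:\Gamma\to T_0$ and a function on $T_0$ that increases with slope one away from the root. We obtain $T$ from $T_0$ by attaching a segment at the root, and we denote its free end by $\infty$.

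The stretching factors of $\varphi$ are the absolute values of the slopes of $f$. At a point $x$, the directions in which $f$ decreases are those that map to the direction of $\infty$. Two directions in which $f$ increases have the same image if and only if they enter the same component of $\{f>f(x)\}$. Thus, for each direction $w$ at $\varphi(x)$, the sum $s(x,w)$ of the stretching factors over $w$ is at most $m_f(x)$. We attach to $\Gamma$ at $x$ a total of $m_f(x)-s(x,w)$ copies of the closed branch of $T$ that starts at $\varphi(x)$ in the direction $w$, and we map them identically to $T$. Only finitely many copies are attached, since none is needed unless $f(x)$ is one of the $t_i$.

The result is a finite harmonic morphism with local degree $m_f(x)$ at each $x\in\Gamma$. Exactly $P_f(x)$ of the copies attached at $x$ contain $\infty$. So the degree is $\deg P_f$, and \eqref{it:deg} follows. If $f(x)<f(v)$, then $\varphi(x)$ lies in the branch at $\varphi(v)$ that contains $\infty$. The fiber over $\varphi(x)$ therefore contains, besides $x$, a point on each of $P_f(v)$ copies attached at $v$. This proves \eqref{it:above}.
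\end{proof}

\begin{theorem}\label{thm:formula}
For every metric graph $\Gamma$ we have
$$\ggon(\Gamma)=\min_f\ \deg P_f,$$
where $f$ runs through the nowhere flat rational functions on $\Gamma$.
\end{theorem}
\begin{proof}
One inequality follows from Proposition \ref{prop:morphism}. For the other, let $\varphi:\Gamma'\to T$ be a finite harmonic morphism from a modification of $\Gamma$ to a tree. Choose a point $\infty$ of $T$, and let $f(x)$ be the distance from $\varphi(x)$ to $\infty$. This is a nowhere flat rational function on $\Gamma$.

Let $x\in\Gamma$. If $W$ is a component of $\{f>f(x)\}$, then $\varphi(W)$ is connected and avoids $\varphi(x)$. Since $T$ is a tree, all the directions at $x$ that enter $W$ have the same image. All the directions in which $f$ decreases map to the direction of $\infty$. It follows that $m_f(x)\leq\deg_x\varphi$.

We claim that the point $x$ and the trees attached at $x$ together contain at least $P_f(x)$ preimages of $\infty$, counted with their local degrees. This is clear if $\varphi(x)=\infty$. Otherwise, consider the directions of $\Gamma'$ at $x$ that map to the direction of $\infty$ and do not lie in $\Gamma$. Their stretching factors add up to $\deg_x\varphi-\inn_f(x)$, which is at least $P_f(x)$. Take one of them, with stretching factor $s$, and let $A$ be the component of $\Gamma'\setminus\Gamma$ that it enters. The boundary of $A$ is $\{x\}$. By harmonicity, the number of preimages in $A$ of a point $t$ is therefore constant on each component of $T\setminus\{\varphi(x)\}$. It is at least $s$ when $t$ is close to $\varphi(x)$ on the side of $\infty$, and hence also for $t=\infty$. This proves the claim. Summing over $x$, we find $\deg P_f\leq\deg\varphi$.
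\end{proof}

\begin{example}\label{ex:triangle}
Let $\Gamma$ be a triangle with vertices $o,p,q$ and edges of length one. Then $3(o)\sim3(p)\sim3(q)$. Let $f$ be linear on the edges, with values $0,2,1$ at $o,p,q$. Then $P_f=3(o)$, and $m_f$ takes the values $3,3,1$ at $o,p,q$. Three chips can be moved from $o$ to either of the other vertices, but this morphism has local degree three at only one of them. We will iterate this loss. Note, however, that $m_f(p)+m_f(q)>m_f(o)$. For this reason we will add up fractional powers of local degrees.
\end{example}

\subsection{Cut points}
\sss The following lemma bounds the slopes of $f$ beyond a cut point in terms of the part of $P_f$ that lies there.

\begin{lemma}\label{lem:cut}
Let $\Delta$ be a closed connected subgraph of $\Gamma$, and let $v$ be a point of $\Delta$ such that $\Delta\setminus\{v\}$ is non-empty and open in $\Gamma$. Let $f$ be a nowhere flat rational function on $\Gamma$, and set $Q=\sum_{x\in\Delta\setminus\{v\}}P_f(x)$.
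\begin{enumerate}
\item \label{it:cut1} We have $m_f(x)\leq m_f(v)+Q$ for every $x\in\Delta$.
\item \label{it:cut2} We have $m_f(x)\leq Q$ for every $x\in\Delta$ with $f(x)<f(v)$.
\item \label{it:cut3} The directions at $v$ that lie in $\Delta$ contribute at most $Q$ to $\inn_f(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the restriction of $f$ to $\Delta$. A path between two points of $\Delta$ can leave and re-enter $\Delta$ only at $v$. So two points of $\Delta$ lie in the same component of $\{f>t\}$ if and only if they lie in the same component of $\{h>t\}$. It follows that $m_h=m_f$ and $P_h=P_f$ on $\Delta\setminus\{v\}$, and that $P_h(v)\leq m_h(v)\leq m_f(v)$. In particular, $\deg P_h=P_h(v)+Q$. The first two assertions now follow from Proposition \ref{prop:morphism}, applied to $h$. So does the third, because
$$\inn_h(v)=m_h(v)-P_h(v)\leq\deg P_h-P_h(v)=Q.\qedhere$$
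\end{proof}

\section{Trees of blocks}\label{sec:trees}
\subsection{The construction}
\sss A {\em block} is a metric graph $B$ of positive genus with three distinct marked points $o,p,q$. For an integer $d\geq2$, we call $B$ a {\em $d$-block} if $d(o)\sim d(p)\sim d(q)$ and this divisor class has positive rank on $B$.

\sss \label{sss:tree} Let $H\geq 1$. Take one copy $B_w$ of $B$ for each word $w$ of length $|w|<H$ in the letters $0,1$. Name its marked points $o,p,q$ by $v_w,v_{w0},v_{w1}$, respectively, and identify the points that have the same name. Finally, attach any number of circles of length one at the point $v_\emptyset$; they serve only to adjust the genus. We call the resulting metric graph $\Gamma$ a {\em tree of copies of $B$} of height $H$.

\begin{lemma}\label{lem:dgon}
If $\Gamma$ is a tree of copies of a $d$-block, then the divisor $d(v_\emptyset)$ has positive rank on $\Gamma$.
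\end{lemma}
\begin{proof}
A rational function on a block $B_w$, or on one of the attached circles, extends to $\Gamma$ with the same divisor: we make it constant on each component of the complement. Hence all the divisors $d(v_w)$ are equivalent on $\Gamma$. If $x\in B_w$, then $d(v_w)-(x)$ is equivalent to an effective divisor. The same holds for $d(v_\emptyset)-(x)$ if $x$ lies on an attached circle, since $d\geq2$.
\end{proof}

\subsection{Reduction to a local inequality}
\sss \label{sss:Q} Let $f$ be a nowhere flat rational function on a tree $\Gamma$ of copies of $B$. For $|w|<H$, we denote by $\Gamma_w$ the union of the blocks $B_{w'}$ such that $w'$ starts with $w$, and we set
$$Q_w=\sum_{x\in\Gamma_w\setminus\{v_w\}}P_f(x).$$
Lemma \ref{lem:cut} applies to the pair $(\Gamma_w,v_w)$.

Let $0<\beta<1$ and $\lambda\geq2^{1-\beta}$. We say that $B$ is {\em of type $(\beta,\lambda)$} if there is a constant $C$ such that
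\begin{equation}\label{eq:type}
m_f(v_{w0})^\beta+m_f(v_{w1})^\beta\leq\lambda\, m_f(v_w)^\beta+C\,Q_w^\beta
\end{equation}
for all $\Gamma$, $f$ and $w$ as above.

\begin{prop}\label{prop:global}
Let $B$ be a $d$-block of genus $\gamma$ and of type $(\beta,\lambda)$, and set
$$\alpha=\frac1\beta\log_2\frac2\lambda.$$
There is a constant $c>0$ such that, for every $g\geq\max\{\gamma,2\}$, some tree $\Gamma$ of copies of $B$ has genus $g$ and satisfies
$$\dgon(\Gamma)\leq d,\qquad\ggon(\Gamma)\geq c\,\frac{g^\alpha}{(\log g)^{1/\beta}}.$$
\end{prop}
\begin{proof}
Let $H$ be the largest integer with $\gamma(2^H-1)\leq g$. Then $g/(2\gamma)\leq 2^H\leq g+1$. Let $\Gamma$ be the tree of copies of $B$ of height $H$ and genus $g$. We have $\dgon(\Gamma)\leq d$ by Lemma \ref{lem:dgon}. Set $N=\ggon(\Gamma)$. By Theorem \ref{thm:formula}, there is a nowhere flat function $f$ with $\deg P_f=N$. For $0\leq j\leq H$ we put
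$$S_j=\sum_{|w|=j}m_f(v_w)^\beta.$$
Then $S_0\leq N^\beta$ by Proposition \ref{prop:morphism}, and $S_H\geq2^H$ because $m_f\geq1$.

For fixed $j<H$, the sets $\Gamma_w\setminus\{v_w\}$ with $|w|=j$ are disjoint, so that the corresponding numbers $Q_w$ add up to at most $N$. By concavity,
$$\sum_{|w|=j}Q_w^\beta\leq2^{j(1-\beta)}N^\beta\leq\lambda^jN^\beta.$$
Summing \eqref{eq:type}, we obtain $S_{j+1}\leq\lambda S_j+C\lambda^jN^\beta$. Since $\lambda\geq1$, induction gives
$$2^H\leq S_H\leq(1+CH)\lambda^HN^\beta.$$
Thus $N\geq2^{\alpha H}(1+CH)^{-1/\beta}$.
\end{proof}

\subsection{Slope estimates in a block}
\sss \label{sss:local} The following conventions will be used whenever we verify \eqref{eq:type}. We fix $\Gamma$, $f$ and $w$, and we identify $B_w$ with $B$. We write $m(x)=m_f(x)$ and $Q=Q_w$, and we add a constant to $f$ so that $f(o)=0$. For real numbers $a$ and $b$, the notation
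$$a\lesssim b\qquad\text{means}\qquad a\leq b+CQ,$$
where $C$ is a constant that depends only on $B$. We stress that the error is {\em additive}: no multiplicative constant is lost.

We choose a loopless model of $B$ whose vertex set contains $o,p,q$. If $xy$ is an edge of length $\ell$, then we denote the mean slope of $f$ from $x$ to $y$ by
$$s(x,y)=\frac{f(y)-f(x)}{\ell}.$$

\begin{lemma}\label{lem:slopes}
With these conventions, the following estimates hold.
\begin{enumerate}
\item \label{it:s1} For every point $x$ of $B$ we have $f(x)\gtrsim0$ and $m(x)\lesssim m(o)$.
\item \label{it:s2} For every edge $xy$ we have $s(x,y)\lesssim m(x)$.
\item \label{it:s3} For every vertex $x\neq o$ we have $m(x)\lesssim\sum s(y,x)_+$, where the sum is over the edges $xy$ of $B$ at $x$.
\item \label{it:s4} Let $Z$ be a union of closed edges of $B$, and let $x$ be a vertex of $Z$ such that $Z\setminus\{x\}$ is connected. Then either $\sum s(x,y)\lesssim m(x)$, where the sum is over the edges $xy$ of $Z$ at $x$, or some vertex $z\neq x$ of $Z$ satisfies $f(z)\lesssim f(x)$.
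\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:s1} The second estimate is Lemma \ref{lem:cut}\eqref{it:cut1}. By Lemma \ref{lem:cut}\eqref{it:cut2}, the slopes of $f$ on the part of $B$ where $f<0$ are at most $Q$ in absolute value. Following a path from $x$ to $o$, we obtain the first estimate.

\eqref{it:s2} Let $z$ be an interior point of an edge. If exactly one of the two outgoing slopes at $z$ is positive, then their sum is at most $P_f(z)$. If both are positive, then each is at most $P_f(z)$. So when we pass through $z$, the slope of $f$ increases by at most $2P_f(z)$. It follows that
\begin{equation}\label{eq:concave}
\text{the slope of $f$ increases by at most $2Q$ along any segment of an edge.}
\end{equation}
In particular, if $e$ is the direction of the edge $xy$ at $x$, then
\begin{equation}\label{eq:initial}
s(x,y)\leq\partial_ef+2Q.
\end{equation}
It remains to note that $\partial_ef\leq m(x)$.

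\eqref{it:s3} We have $m(x)=\inn_f(x)+P_f(x)$ and $P_f(x)\leq Q$. By \eqref{eq:initial}, the edge $xy$ contributes at most $s(y,x)_++2Q$ to $\inn_f(x)$. If $x$ is $p$ or $q$, then there may be further directions at $x$, which lie in $\Gamma_{w0}$ or $\Gamma_{w1}$. They contribute at most $Q$, by Lemma \ref{lem:cut}\eqref{it:cut3}.

\eqref{it:s4} If $f>f(x)$ on $Z\setminus\{x\}$, then all the directions of $Z$ at $x$ enter the same component of $\{f>f(x)\}$. Their slopes add up to at most $m(x)$, and the first alternative follows from \eqref{eq:initial}.

Otherwise, there is a point $t\neq x$ of $Z$ with $f(t)\leq f(x)$. We may assume that $t$ is an interior point of an edge $yz$ of $Z$, labelled so that $z\neq x$. If $f(y)<f(t)$, then $y\neq x$ and $y$ is the required vertex. If $f(y)\geq f(t)$, then $f$ has a non-positive slope somewhere on the way from $y$ to $t$. By \eqref{eq:concave}, all its slopes from $t$ to $z$ are at most $2Q$. Hence $f(z)\lesssim f(t)\leq f(x)$.
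\end{proof}

\section{Graphs of large geometric gonality}\label{sec:main}
\subsection{Trees of circles}
\sss For $d\geq3$, let $C_d$ be the triangle with vertices $o,p,q$ in which the edges $op$ and $oq$ have length $1$ and the edge $pq$ has length $d-2$. Its Jacobian is $\R/d\mathbb{Z}$, so that $d(o)\sim d(p)\sim d(q)$. By Riemann--Roch, $C_d$ is a $d$-block. The block $C_3$ is the circle with three equidistant points on which Luo's example \cite[\S5]{ABBR2} is based.

\begin{lemma}\label{lem:circle}
For the block $C_d$ we have, in the notation of \eqref{sss:local},
$$\frac{d-2}{d-1}\,m(p)+\frac{d}{d-1}\,m(q)\lesssim m(o)$$
if $f(p)\geq f(q)$. If $f(q)\geq f(p)$, then the same holds with $p$ and $q$ exchanged.
\end{lemma}
\begin{proof}
By symmetry, we may assume that $f(p)\geq f(q)$. We apply Lemma \ref{lem:slopes}\eqref{it:s4} to the triangle and its vertex $o$. Either $f(p)+f(q)\lesssim m(o)$, or $f(q)\lesssim0$. The second alternative implies the first, because $f(p)\lesssim m(o)$ by Lemma \ref{lem:slopes}\eqref{it:s2}. Parts \eqref{it:s1} and \eqref{it:s3} of the same lemma give
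$$m(p)\lesssim f(p)+\frac{f(p)-f(q)}{d-2},\qquad m(q)\lesssim f(q).$$
Therefore
$$(d-2)m(p)+d\,m(q)\lesssim(d-1)\big(f(p)+f(q)\big)\lesssim(d-1)m(o).\qedhere$$
\end{proof}

\begin{theorem}\label{thm:circles}
Let $d\geq3$, and let $\alpha$ be a real number with
$$\alpha<\alpha_d=1+\tfrac12\log_2\Big(1-\frac1{(d-1)^2}\Big).$$
For every sufficiently large $g$, there is a metric graph $\Gamma$ of genus $g$ with integer edge lengths such that $\dgon(\Gamma)\leq d$ and $\ggon(\Gamma)\geq g^\alpha$.
\end{theorem}
\begin{proof}
Set $a=(d-2)/(d-1)$ and $b=d/(d-1)$. For $0<\beta<1$, put
$$\kappa=\frac{\beta}{1-\beta},\qquad\lambda=(a^{-\kappa}+b^{-\kappa})^{1-\beta}.$$
Since $a+b=2$, convexity gives $\lambda\geq2^{1-\beta}$. By H\"older's inequality, we have
$$s^\beta+t^\beta\leq\lambda(as+bt)^\beta$$
for all $s,t\geq0$. Together with Lemma \ref{lem:circle} and the subadditivity of $t\mapsto t^\beta$, this shows that $C_d$ is of type $(\beta,\lambda)$. The exponent in Proposition \ref{prop:global} is
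$$\frac1\beta\log_2\frac2\lambda=1-\frac1\kappa\log_2\frac{a^{-\kappa}+b^{-\kappa}}2.$$
As $\beta\to0$, it tends to $1+\frac12\log_2(ab)=\alpha_d$. It suffices to choose $\beta$ so small that it exceeds $\alpha$.
\end{proof}

For $d=3$ and large $g$, these graphs have divisorial gonality exactly $3$, since hyperelliptic graphs have geometric gonality $2$.

\begin{remark}
High edge connectivity does not restore boundedness. Replace each edge of $C_d$ by $k$ parallel edges of the same length. Let $h$ be the function that is linear on the edges and has values $0,d-1,1$ at $o,p,q$. It is nowhere flat, and its divisor is $kd(p)-kd(o)$. The divisors $kd(o)+\dv(\min\{h,t\})$ are effective, and their supports cover the graph. By symmetry, we thus obtain a $kd$-block.

Lemma \ref{lem:circle} remains valid for this block. Indeed, the bounds for $m(p)$ and $m(q)$ are multiplied by $k$. We also have $k(f(p)+f(q))\lesssim m(o)$: apply Lemma \ref{lem:slopes}\eqref{it:s4} to the whole block and, if $f(q)\lesssim0$, to the union of the edges $op$. The bound of Theorem \ref{thm:circles} therefore holds for $2k$-edge-connected graphs of divisorial gonality at most $kd$.
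\end{remark}

\subsection{An almost linear lower bound}
\sss \label{sss:W} To reach the exponent $\alpha=1$ in Proposition \ref{prop:global}, we need a block with $\lambda=2^{1-\beta}$. We start from a pentagon with successive vertices $o,x,u,v,y$ and edges of length one. We add two vertices $p,q$ and four edges, with lengths
$$\ell(yp)=\ell(xq)=18,\qquad\ell(up)=\ell(vq)=37.$$
This defines a block $W$ of genus $3$. It has a symmetry that fixes $o$ and exchanges $(x,u,p)$ with $(y,v,q)$. The lengths are chosen so that $uv$ is a balanced Wheatstone bridge: every function that is harmonic outside $\{o,p,q\}$ is constant on this edge. This property enters the proof through the identity \eqref{eq:bridge} below.

\begin{lemma}\label{lem:168}
The graph $W$ is a $168$-block.
\end{lemma}
\begin{proof}
Consider the functions $h_1$ and $h_2$ that are linear on the edges and have the following values.
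$$\begin{array}{c|ccccccc}
&o&x&u&v&y&p&q\\ \hline
h_1&0&28&37&37&28&370&370\\
h_2&0&-1&0&0&1&37&-37
\end{array}$$
They have integer slopes, and
$$\dv(h_1)=28(p)+28(q)-56(o),\qquad\dv(h_2)=3(p)-3(q).$$
So the divisors of $3h_1+28h_2$ and $3h_1-28h_2$ are $168(p)-168(o)$ and $168(q)-168(o)$. The divisor $168(o)$ has positive rank by Riemann--Roch.
\end{proof}

\begin{prop}\label{prop:W}
The block $W$ is of type $(1/2,\sqrt2)$.
\end{prop}
\begin{proof}
We use the conventions of \eqref{sss:local}. We will show that, up to the symmetry of $W$, one of the following holds:
\begin{enumerate}
\item[(a)] $m(p)\lesssim\frac16m(o)$ and $m(q)\lesssim m(o)$;
\item[(b)] $\frac{74}{55}m(p)+\frac{54}{55}m(q)\lesssim m(o)$;
\item[(c)] $m(p)+m(q)\lesssim m(o)$.
\end{enumerate}
Each of these implies that
$$\sqrt{m(p)}+\sqrt{m(q)}\leq\sqrt2\,\sqrt{m(o)+CQ},$$
and hence \eqref{eq:type}. In case (a) this holds because $1+1/\sqrt6<\sqrt2$. In cases (b) and (c) it follows from the Cauchy--Schwarz inequality, where for (b) we use that $\frac{55}{74}+\frac{55}{54}<2$.

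We denote the values of $f$ at $x,u,v,y$ by $X,U,V,Y$. In the rest of the proof, the numbers \eqref{it:s1}--\eqref{it:s4} refer to the parts of Lemma \ref{lem:slopes}. By \eqref{it:s1} and \eqref{it:s2}, we have
\begin{equation}\label{eq:range}
0\lesssim X,Y\lesssim m(o),\qquad0\lesssim U,V\lesssim2m(o).
\end{equation}

\medskip
{\em Step 1: the slopes at $o$.} We claim that
\begin{equation}\label{eq:top}
X+Y\lesssim m(o).
\end{equation}
Apply \eqref{it:s4} to the pentagon and its vertex $o$. Either \eqref{eq:top} holds, or one of $X,U,V,Y$ is $\lesssim0$. If $U\lesssim0$, then $m(u)\lesssim0$ by \eqref{it:s1} and \eqref{it:s3}, and hence $X\lesssim U\lesssim0$ by \eqref{it:s2}. In the same way, $V\lesssim0$ implies $Y\lesssim0$. Finally, if $X\lesssim0$ or $Y\lesssim0$, then \eqref{eq:top} follows from \eqref{eq:range}.

\medskip
{\em Step 2: the values at $p$ and $q$.} If $f(p)\leq\max\{X,U,V,Y\}$, then \eqref{it:s3} and \eqref{eq:range} give
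$$m(p)\lesssim\Big(\frac2{18}+\frac2{37}\Big)m(o)\leq\frac16m(o).$$
Since $m(q)\lesssim m(o)$ by \eqref{it:s1}, we are in case (a). By symmetry, we may assume from now on that both $f(p)$ and $f(q)$ are at least $\max\{X,U,V,Y\}$. Then the mean slopes
$$a_u=s(u,p),\quad a_y=s(y,p),\quad a_v=s(v,q),\quad a_x=s(x,q)$$
are non-negative, and \eqref{it:s3} gives
\begin{equation}\label{eq:exits}
m(p)\lesssim a_u+a_y,\qquad m(q)\lesssim a_v+a_x.
\end{equation}
We introduce the net incoming mean slopes at $x,y,u,v$, leaving out the edge $uv$:
\begin{align*}
r_x&=2X-U-a_x,&r_u&=U-X-a_u,\\
r_y&=2Y-V-a_y,&r_v&=V-Y-a_v.
\end{align*}

\medskip
{\em Step 3: the vertices of the pentagon.} We prove three statements. Their images under the symmetry of $W$ then hold as well.
\begin{enumerate}
\item[(i)] If $V\lesssim U$, then $r_v\gtrsim0$; in particular, $Y\lesssim V$.
\item[(ii)] If $U\lesssim X$, then $r_x\gtrsim0$.
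\item[(iii)] Either $r_x\gtrsim0$, or $V\lesssim X\leq U$.
\end{enumerate}

Suppose that $V\lesssim U$. Then $m(v)\lesssim(V-Y)_+$ by \eqref{it:s3}. If $V<Y$, then \eqref{it:s2} gives $Y-V\lesssim m(v)\lesssim0$. So in all cases $m(v)\lesssim V-Y$. Since $a_v\lesssim m(v)$, this proves (i).

By \eqref{it:s2} and \eqref{it:s3}, we have
$$a_x\lesssim m(x)\lesssim X+(X-U)_+.$$
If $U\lesssim X$, then $(X-U)_+\lesssim X-U$, and (ii) follows.

To prove (iii) we may therefore assume that $X\leq U$, so that $m(x)\lesssim X$. We apply \eqref{it:s4} to the cycle $x,u,v,q$ and its vertex $x$. The first alternative gives $(U-X)+a_x\lesssim X$, that is, $r_x\gtrsim0$. In the second alternative, one of $U$, $V$, $f(q)$ is $\lesssim X$. If it is $U$, then we conclude by (ii). Otherwise $V\lesssim X$, because $V\leq f(q)$.

\medskip
{\em Step 4: the case $V\lesssim X\leq U$.} By (i), we have $r_v\gtrsim0$ and $Y\lesssim V$. We also have $r_y\gtrsim0$. Indeed, by the mirror image of (iii), it suffices to check this when $U\lesssim Y$. But then $V\lesssim Y$, and the mirror image of (ii) applies. The estimates $r_v\gtrsim0$ and $r_y\gtrsim0$ yield
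$$Y\gtrsim(V-Y)+a_y\gtrsim a_v+a_y,\qquad X\gtrsim V=Y+(V-Y)\gtrsim2a_v+a_y.$$
By \eqref{eq:top}, we obtain
$$2a_y+3a_v\lesssim m(o).$$
On the other hand, since $Y\lesssim U$ and $V\lesssim X$, we have
\begin{align*}
37a_u&=f(p)-U\lesssim f(p)-Y=18a_y,\\
18a_x&=f(q)-X\lesssim f(q)-V=37a_v.
\end{align*}
Now \eqref{eq:exits} gives $m(p)\lesssim\frac{55}{37}a_y$ and $m(q)\lesssim\frac{55}{18}a_v$. Thus we are in case (b).

\medskip
{\em Step 5: the remaining case.} By (iii), Step 4 and their mirror images, we may assume that $r_x\gtrsim0$ and $r_y\gtrsim0$. By symmetry we may also assume that $V\leq U$, so that $r_v\gtrsim0$ by (i). The definitions give
\begin{align*}
37r_u&=38U-37X-f(p),&18r_x&=37X-18U-f(q),\\
37r_v&=38V-37Y-f(q),&18r_y&=37Y-18V-f(p),
\end{align*}
and hence
\begin{equation}\label{eq:bridge}
37(r_u-r_v)+18(r_x-r_y)=20(U-V).
\end{equation}
It follows that
$$37(r_u+r_x)=20(U-V)+37r_v+18r_y+19r_x\gtrsim0.$$
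Therefore
$$X+Y-(a_u+a_y+a_v+a_x)=(r_u+r_x)+r_v+r_y\gtrsim0.$$
In view of \eqref{eq:top} and \eqref{eq:exits}, we are in case (c).
\end{proof}

\begin{theorem}\label{thm:linear}
There is an absolute constant $c>0$ with the following property. For every $g\geq3$, there is a metric graph $\Gamma$ of genus $g$ with integer edge lengths such that
$$\dgon(\Gamma)\leq168,\qquad\ggon(\Gamma)\geq c\,\frac g{(\log g)^2}.$$
\end{theorem}
\begin{proof}
By Lemma \ref{lem:168} and Proposition \ref{prop:W}, we can apply Proposition \ref{prop:global} to the block $W$ with $\beta=1/2$ and $\lambda=\sqrt2$. The exponent is $\alpha=2\log_2\sqrt2=1$.
\end{proof}

\begin{remark}
Let $G_d(g)$ be the largest geometric gonality of a metric graph of genus $g$ and divisorial gonality at most $d$. Then $G_2(g)=2$ for $g\geq1$, while $G_d(g)$ grows at least like a power of $g$ for every $d\geq3$. For $d\geq168$ we have
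$$c\,\frac g{(\log g)^2}\leq G_d(g)\leq\Big\lceil\frac g2\Big\rceil+1.$$
We have not tried to minimize the number $168$, and we do not claim that the exponents $\alpha_d$ are optimal for small $d$. We leave open whether $G_d(g)=o(g)$ for every fixed $d$.
\end{remark}

\subsection{Consequences for algebraic curves}
\sss Let $K$ be an algebraically closed field that is complete for a non-trivial non-archimedean valuation. We impose no condition on its characteristic or its residue characteristic, and we scale the valuation so that the value group contains $1$. Every metric graph with integer edge lengths is then a skeleton of some smooth proper connected $K$-curve \cite{ABBR1}.

We will use the following consequence of \cite[Theorem A]{ABBR1}. Let $X$ be such a curve with skeleton $\Gamma$, and let $X\to\mathbb{P}^1_K$ be a finite morphism. Then there is a skeleton $\Gamma'$ of $X$ that contains $\Gamma$ and on which the morphism induces a finite harmonic morphism of the same degree to a skeleton of $\mathbb{P}^1_K$. Since $\Gamma'$ is a modification of $\Gamma$ and the target is a tree, we have $\gon(X)\geq\ggon(\Gamma)$.

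\begin{corollary}\label{cor:curves}
Let $c$ be the constant of Theorem \ref{thm:linear}. For every $g\geq3$, there are a metric graph $\Gamma$ of genus $g$ and a divisor $D$ on $\Gamma$ of degree $168$ with the following properties.
\begin{enumerate}
\item For every $k\geq1$, the divisor $kD$ has Baker--Norine rank at least $k$.
\item Every smooth proper connected $K$-curve $X$ with skeleton $\Gamma$ has gonality at least $cg/(\log g)^2$.
\end{enumerate}
In particular, if $168k<cg/(\log g)^2$, then the class of $kD$ is not the specialization of a divisor of positive rank on any curve with skeleton $\Gamma$.
\end{corollary}
\begin{proof}
Take the graph of Theorem \ref{thm:linear} and the divisor $D=168(v_\emptyset)$. For any points $x_1,\ldots,x_k$ of $\Gamma$, the divisor
$$kD-\sum_i(x_i)=\sum_i\big(D-(x_i)\big)$$
is equivalent to an effective divisor, by Lemma \ref{lem:dgon}. This proves the first assertion. The second follows from $\gon(X)\geq\ggon(\Gamma)$. The last one follows because specialization preserves degrees.
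\end{proof}

\end{document}
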